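\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathfrak B}
\newcommand{\Ro}{R_{\mathrm{odd}}}
\newcommand{\wT}{\widetilde T}
\newcommand{\wphi}{\widetilde\phi}
\newcommand{\pd}[1]{\frac{\partial}{\partial #1}}

\begin{document}
\title{A short proof of the Liu-Wang formula for the\\
Kontsevich-Witten and Hodge tau-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Liu and Wang which obtains the Hodge
tau-function from the Kontsevich-Witten tau-function by a
$\widehat{GL(\infty)}$ operator. We compare this operator with the one given by
Mumford's theorem through the way they conjugate the coordinates. The
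comparison needs only the expansion of one series in one variable.
\end{abstract}

\section{Introduction}

Intersection theory on the moduli spaces of curves gives rise to two closely
related tau-functions. The Kontsevich-Witten function $\exp(F_K(q))$ solves the
KdV hierarchy \cite{K}, and its deformation $\exp(F_H(u,q))$ by linear Hodge
integrals solves the KP hierarchy \cite{Ka}. In the descendant variables $t_k$,
Mumford's theorem \cite{Mu} relates them by
\begin{equation}\label{mumford}
\exp(F_H(u,t))=e^W\cdot\exp(F_K(t)),
\end{equation}
where $W$ is the operator \eqref{W} below (see \cite{FP,G}). Alexandrov
\cite{A1} conjectured that in the KP variables $q_j$ the same passage can be
made by Virasoro operators, which are symmetries of the hierarchy. In
\cite{A2} he proved this up to a factor depending on $u$. Liu and Wang settled
the conjecture by deducing the following formula from \eqref{mumford}.

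\begin{Thm}[Liu-Wang \cite{LW}]\label{main}
For $m\geq1$, let
\[
L_m=\sum_{k>0}(k+m)q_k\pd{q_{k+m}}
+\frac12\sum_{\substack{a+b=m\\ a,b>0}}ab\,
\frac{\partial^2}{\partial q_a\partial q_b}.
\]
Define the numbers $a_m$ by
\begin{equation}\label{f}
\exp\Big(\sum_{m>0}a_mz^{1-m}\pd{z}\Big)\cdot z=f(z):=
\Big(-2\log\big(1-\frac1{1+z}\big)-\frac2{1+z}\Big)^{-\frac12},
\end{equation}
where $f=z+\frac23-\frac1{12}z^{-1}+\cdots$ is expanded at infinity. Define the
numbers $b_n$ by $b_1=1$, $b_2=1/3$ and
\begin{equation}\label{rec}
(n+1)b_n=b_{n-1}-\sum_{k=2}^{n-1}kb_kb_{n+1-k},
\end{equation}
and put $P=-\sum_{k\geq1}b_{2k+1}u^{2k}\,\partial/\partial q_{2k+3}$. Then
\begin{equation}\label{maineq}
\exp(F_H(u,q))=\exp\Big(\sum_{m>0}a_mu^mL_m\Big)\exp(P)\cdot\exp(F_K(q)).
\end{equation}
\end{Thm}

The proof in \cite{LW} splits both $e^W$ and the Virasoro exponential into a
change of variables and the exponential of a second order operator. Each second
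order operator is encoded by a series in two variables. Most of the work goes
into computing these two series and matching them by a double Gaussian
integral. The closest later work is that of Alexandrov \cite{A3}, who shortened
the computation and obtained a more general result, covering triple Hodge
integrals with the Calabi-Yau condition. His argument also factorizes both
operators, and compares Givental's kernel with a series of Grunsky coefficients
by a double Laplace integral. The extension to projective targets in \cite{LY}
quotes the comparison from \cite{LW}, and the proof in \cite{Wa} that the
factor of \cite{A2} equals one uses Theorem \ref{main}.

In this paper we prove Theorem \ref{main} with no factorization, no series in
two variables and no double integral. A linear map on a polynomial ring is
determined by its value at $1$ and by the way it commutes with multiplication
by the variables. This reduces \eqref{maineq} to two conjugations, each of
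which is a short calculation (Section \ref{S3}). Like \cite{LW}, we start from
\eqref{mumford}. The only other results quoted in the proof are Stirling's
series and Laplace's method.

The ingredients are known. Describing an operator on Fock space by its action
on the Heisenberg algebra is a classical method \cite{Be}. The conjugation rule
for $e^W$ is part of Givental's quantization formalism \cite{G}. The rule for
Virasoro operators is standard, and is used in \cite{A3} to compute the Grunsky
series. The inverse series of $f$, and a form of its differential equation,
appear in \cite[Section 3.1]{LW}, where they serve to match the changes of
variables. Our contribution is the observation that these facts already give
the whole theorem, provided the negative powers of $z$ are kept and read as
derivatives.

For completeness we also derive, in Section \ref{S4}, the form of the result
conjectured in \cite{A1}.

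\begin{Cor}[\cite{LW}]\label{cor}
With the numbers $e_m$ defined by \eqref{em} below,
\[
\exp(F_H(u,q))=\exp\Big(\sum_{m>0}e_mu^mL_m\Big)\cdot\exp(F_K(q)).
\]
\end{Cor}

\section{Preliminaries}

\subsection{The two generating series}\label{S21}

Let $\psi_i$ be the cotangent classes on $\overline M_{g,n}$, and let
$\lambda_j$ be the Chern classes of the Hodge bundle. Set
\[
F_H(u,t)=\sum_{2g-2+n>0}\frac1{n!}\sum_{j,d_1,\dots,d_n\geq0}(-u^2)^j\,
t_{d_1}\cdots t_{d_n}\int_{\overline M_{g,n}}
\lambda_j\psi_1^{d_1}\cdots\psi_n^{d_n}
\]
and $F_K(t)=F_H(0,t)$. With $B_{2k}$ the Bernoulli numbers, the operator in
\eqref{mumford} is
\begin{equation}\label{W}
\begin{split}
W&=\sum_{k\geq1}\frac{B_{2k}}{2k(2k-1)}\,u^{2(2k-1)}\,W_k,\\
W_k&=\sum_{i\geq0}(t_i-\delta_{i,1})\pd{t_{i+2k-1}}
-\frac12\sum_{i+j=2k-2}(-1)^i\frac{\partial^2}{\partial t_i\partial t_j}.
\end{split}
\end{equation}

Throughout the paper we identify $t_k$ with $(2k-1)!!\,q_{2k+1}$, where
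$(-1)!!=1$. Then $F_K(q)$ is by definition the series $F_K(t)$, and
\[
\Ro=\Q[u][t_0,t_1,\dots]\ \subset\ R=\Q[u][q_1,q_2,\dots].
\]
The Hodge tau-function is defined by a different substitution, due to Kazarian
\cite{Ka}. Put
\[
\phi_n(z)=\Big((u+z)^2z\pd{z}\Big)^n\cdot z,\qquad n\geq0,
\]
and let $\wphi_n\in R$ be the result of replacing each $z^j$ in $\phi_n$ by
$q_j$. Let $\sigma:\Ro\to R$ be the $\Q[u]$-algebra homomorphism with
$\sigma(t_n)=\wphi_n$. Then $F_H(u,q)=\sigma(F_H(u,t))$. We abbreviate
\[
\Lambda=\sum_{m>0}a_mu^mL_m .
\]

We shall compute on polynomials. Each of $W$, $P$, $\Lambda$ strictly lowers
the \emph{degree} given by $\deg q_j=j$, $\deg u=0$. For such an operator $A$
we have $e^{\pm A}\cdot1=1$, and the expansions of $e^{\pm A}$ and of
$e^AXe^{-A}=\sum_r\mathrm{ad}_A^r(X)/r!$ are finite on each polynomial.

To pass to power series, give $q_j$ \emph{weight} $j$ and $u$ weight $3$. Every
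term of $W$, $P$, $\Lambda$ strictly raises the weight, and $\sigma$ does not
lower it. So $e^W$, $e^P$, $e^\Lambda$ and $\sigma$ are defined on formal power
series. The terms of weight at most $d$ in the image depend only on the terms
of weight at most $d$ in the argument, and these form a polynomial. Hence an
identity between such maps which holds on polynomials holds on power series.

\subsection{Heisenberg and Virasoro operators}

To a Laurent series $p\in\Q[u]((z^{-1}))$ we attach an operator $J(p)$ on $R$,
term by term and linearly over $\Q[u]$, by
\[
J(z^n)=q_n,\qquad J(1)=0,\qquad J(z^{-n})=n\pd{q_n}\qquad(n>0).
\]
Only finitely many terms of $J(p)$ act nontrivially on a given polynomial. Note
that $J(\phi_n)$ is multiplication by $\wphi_n$. The following rule is standard
(cf.\ \cite[Section 2.2]{A3}).

\begin{Lem}\label{conj}
For rational numbers $c_m$, let $A=\sum_{m>0}c_mu^mL_m$ and
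$\alpha=\sum_{m>0}c_mu^mz^{1-m}\,\partial/\partial z$. Then
\[
e^AJ(p)\,e^{-A}=J\big(p(e^\alpha\cdot z)\big).
\]
\end{Lem}

\begin{proof}
For $n>0$, the definition of $L_m$ gives
\[
[L_m,q_n]=\begin{cases}
nq_{n-m},&n>m,\\ 0,&n=m,\\ n(m-n)\,\partial/\partial q_{m-n},&n<m,
\end{cases}
\]
and $[L_m,\partial/\partial q_n]=-(n+m)\,\partial/\partial q_{n+m}$. These
formulas say that $[L_m,J(p)]=J(z^{1-m}p')$. Thus
$[A,J(p)]=J(\alpha\cdot p)$ and $e^AJ(p)e^{-A}=J(e^\alpha\cdot p)$. Since
$\alpha$ is a derivation which lowers the powers of $z$, its exponential is the
substitution $z\mapsto e^\alpha\cdot z$.
\end{proof}

\subsection{Gamma function and the numbers $b_n$}

The map $v\mapsto\operatorname{sgn}(v-1)\sqrt{2(v-1-\log v)}$ is an analytic
diffeomorphism from $(0,\infty)$ to $\R$, with derivative $1$ at $v=1$. Its
inverse $v(x)=1+x+\cdots$ satisfies
\begin{equation}\label{v}
v-1-\log v=\frac{x^2}2,\qquad\text{and hence}\qquad (v-1)v'=xv .
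\end{equation}
Taking square roots shows that $v(x)$ and $v(-x)$ are the only power series
with constant term $1$ which solve the first equation. The coefficient of $x^n$
in the second equation is the recursion \eqref{rec}, so the Taylor series of
$v$ is $1+\sum_{n\geq1}b_nx^n$. Put
\[
C_i=(2i+1)!!\,b_{2i+1},\qquad
\B(x)=\sum_{k\geq1}\frac{B_{2k}}{2k(2k-1)}x^{2k-1}.
\]
We recall the following classical fact, with its proof (cf.\ \cite{MM}).

\begin{Lem}\label{stirling}
We have $e^{\pm\B(x)}=\sum_{i\geq0}C_i(\pm x)^i$. In particular,
\begin{equation}\label{CC}
\sum_{i=0}^k(-1)^iC_iC_{k-i}=\delta_{k,0}.
\end{equation}
\end{Lem}

\begin{proof}
Substitute $v=v(x)$ in $\Gamma(s+1)=s^{s+1}\int_0^\infty v^se^{-sv}\,dv$ to get
\[
\frac{\Gamma(s+1)}{\sqrt{2\pi s}\,s^se^{-s}}
=\sqrt{\frac s{2\pi}}\int_\R e^{-sx^2/2}\,v'(x)\,dx .
\]
Let $s\to+\infty$. By Stirling's series, the left side has the asymptotic
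expansion $e^{\B(1/s)}$. By Laplace's method, the expansion of the right side
is found by integrating the Taylor series of $v'$ term by term (see \cite{O}
for both). Odd powers contribute $0$ and $x^{2i}$ contributes
$(2i-1)!!\,s^{-i}$, so this expansion is $\sum_iC_is^{-i}$. Hence
$e^{\B(x)}=\sum_iC_ix^i$. The rest follows because $\B$ is odd.
\end{proof}

\section{Passing from $F_K(q)$ to $F_H(u,q)$}\label{S3}

We first state two propositions and deduce the theorem from them. Our aim is
the identity
\begin{equation}\label{op}
\sigma\circ e^W=e^\Lambda e^P\qquad\text{on }\Ro .
\end{equation}
Arrange the variables $t_k$ and the derivatives in one sequence of operators
$T_n$, $n\in\Z$, by
\[
T_k=t_k,\qquad T_{-k-1}=(-1)^{k+1}\pd{t_k}\qquad(k\geq0),
\]
and define operators on $\Ro$ by
\[
M_n=\sum_{i\geq0}C_i(-u^2)^i\,T_{n-i}\qquad(n\geq0).
\]
In the next two statements $t_n$ and $\wphi_n$ act by multiplication.

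\begin{Prop}\label{PW}
For $n\geq0$, we have $e^{-W}t_n\,e^W=e^{-P}M_n\,e^P$ on $\Ro$.
\end{Prop}

\begin{Prop}\label{PL}
For $n\geq0$, we have $e^{-\Lambda}\,\wphi_n\,e^\Lambda=M_n$ on $\Ro$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{main}]
The operators $W$ and $P$ preserve $\Ro$. By the two propositions, the
$\Q[u]$-linear map $U=e^\Lambda e^Pe^{-W}:\Ro\to R$ satisfies
\[
U\,t_n=e^\Lambda M_n\,e^Pe^{-W}=\wphi_n\,U,\qquad U\cdot1=1 .
\]
So $U$ sends each monomial $t_{n_1}\cdots t_{n_r}$ to
$\wphi_{n_1}\cdots\wphi_{n_r}$. Thus $U=\sigma$, which is \eqref{op}. By
Section \ref{S21} we may apply \eqref{op} to the series $\exp(F_K)$. By
\eqref{mumford}, the result is \eqref{maineq}.
\end{proof}

\subsection{Proof of Proposition \ref{PW}}

Let $\wT_n=T_n-\delta_{n,1}$. Then
\[
[W_k,\wT_n]=\wT_{n-(2k-1)}\qquad\text{for all }n\in\Z .
\]
For $n\geq2k-1$ this is read off from the first sum in $W_k$. For
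$n\leq2k-2$ both sides equal $(-1)^{n+1}\partial/\partial t_{2k-2-n}$; the
commutator comes from the second sum if $n\geq0$ and from the first if $n<0$.
Thus $\mathrm{ad}_W$ acts on the sequence $\wT_n$ as $\B(u^2S)$, where $S$
lowers the index by one. By Lemma \ref{stirling},
\begin{equation}\label{WT}
e^{-W}\wT_n\,e^W=\sum_{i\geq0}C_i(-u^2)^i\,\wT_{n-i}.
\end{equation}

In the variables $t_k$ we have
$P=-\sum_{k\geq1}C_ku^{2k}\,\partial/\partial t_{k+1}$. Since $C_0=1$, this gives
\[
e^{-P}T_j\,e^P=\begin{cases}
\wT_j+C_{j-1}u^{2j-2},&j\geq1,\\ \wT_j,&j\leq0.
\end{cases}
\]
Therefore, by \eqref{WT} and \eqref{CC},
\begin{align*}
e^{-P}M_n\,e^P
&=\sum_{i\geq0}C_i(-u^2)^i\,\wT_{n-i}
+u^{2n-2}\sum_{i=0}^{n-1}(-1)^iC_iC_{n-1-i}\\
&=e^{-W}\wT_n\,e^W+\delta_{n,1}=e^{-W}t_n\,e^W.\tag*{$\Box$}
\end{align*}

\subsection{Proof of Proposition \ref{PL}}

Let $\xi=\sum_{m>0}a_mu^mz^{1-m}\,\partial/\partial z$ and $y=e^{-\xi}\cdot z$.
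By Lemma \ref{conj},
\begin{equation}\label{Jy}
e^{-\Lambda}\,\wphi_n\,e^\Lambda=J\big(\phi_n(y)\big).
\end{equation}

We first find $y$. Rescaling $z$ in \eqref{f} gives $e^\xi\cdot z=uf(z/u)$, so
\[
\frac{u^2}{2(e^\xi\cdot z)^2}=\frac z{u+z}-1-\log\frac z{u+z}.
\]
Apply the automorphism $e^{-\xi}$. We find that $y/(u+y)=1-u/z+\cdots$, a power
series in $x=-u/z$, solves the first equation in \eqref{v}. Hence
\begin{equation}\label{y}
\frac y{u+y}=v(-u/z),\qquad y=\frac{u\,v(-u/z)}{1-v(-u/z)}=z\,v'(-u/z),
\end{equation}
where the last step uses the second equation in \eqref{v}.

Put $E=z^3\,\partial/\partial z$. Differentiating the first equation in
\eqref{y} and using the second, we get $uy'/(u+y)^2=uy/z^3$, that is,
$E\cdot y=(u+y)^2y$. By the chain rule and the definition of $\phi_n$,
\begin{equation}\label{Ey}
\phi_n(y)=E^n\cdot y .
\end{equation}

Now normalize the odd powers of $z$ by
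\[
\epsilon_k=(2k-1)!!\,z^{2k+1},\qquad
\epsilon_{-k}=\frac{(-1)^k}{(2k-1)!!}\,z^{1-2k}\qquad(k\geq0),
\]
so that $E\cdot\epsilon_j=\epsilon_{j+1}$ and $J(\epsilon_j)=T_j$ for all
$j\in\Z$. Separating odd and even powers of $z$ in \eqref{y} gives
\[
y=\sum_{j\geq1}jb_j(-u)^{j-1}z^{2-j}
=\sum_{i\geq0}C_i(-u^2)^i\epsilon_{-i}+\rho,
\qquad\rho\in\Q[u][[z^{-2}]].
\]
By \eqref{Jy} and \eqref{Ey}, it follows that
\[
e^{-\Lambda}\,\wphi_n\,e^\Lambda=M_n+J(E^n\cdot\rho).
\]
Since $E\cdot z^{-2j}=-2jz^{2-2j}$, the operator $E$ preserves
$\Q[u][[z^{-2}]]$. So $J(E^n\cdot\rho)$ is a combination of derivatives in the
even variables $q_{2j}$, and it vanishes on $\Ro$. This proves the proposition,
and with it Theorem \ref{main}.\hfill$\Box$

\section{Proof of Corollary \ref{cor}}\label{S4}

As in \cite{A2,LW}, we trade the shift $e^P$ for Virasoro operators, using the
Virasoro constraints \cite{DVV,K}
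\begin{equation}\label{vir}
\Big(L_{2m}-(2m+3)\pd{q_{2m+3}}\Big)\cdot\exp(F_K(q))=0,\qquad m\geq1 .
\end{equation}
Lemma \ref{conj} takes the place of the nested commutators of \cite{LW}.
Following that paper, set
\[
\theta(z)=\Big(3\sum_{k\geq0}\frac{b_{2k+1}}{2k+3}z^{-2k-3}\Big)^{-\frac13}
=z-\frac1{180}z^{-1}+\cdots .
\]
Since $\theta$ is odd, we can solve
$\exp(\sum_{m>0}l_mz^{1-2m}\,\partial/\partial z)\cdot z=\theta(z)$
recursively for numbers $l_m$. Put $N=\sum_{m>0}l_mu^{2m}L_{2m}$ and
$\partial_3=\partial/\partial q_3=J(z^{-3}/3)$. By Lemma \ref{conj},
\[
e^N\partial_3\,e^{-N}=J\Big(\tfrac13\big(u\,\theta(z/u)\big)^{-3}\Big)
=\partial_3-P .
\]
So the operator
\[
V=e^{-\partial_3}Ne^{\partial_3}
=\sum_{m>0}l_mu^{2m}\Big(L_{2m}-(2m+3)\pd{q_{2m+3}}\Big)
\]
satisfies $e^V=e^{-\partial_3}e^{\partial_3-P}e^N=e^{-P}e^N$ on $R$. The
operators $V$, $P$, $N$ raise the weight, so $e^Pe^V=e^N$ holds on power series
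as well. By \eqref{vir}, $e^V$ fixes $\exp(F_K(q))$. Theorem \ref{main} now reads
\[
\exp(F_H(u,q))=e^\Lambda e^N\cdot\exp(F_K(q)).
\]

The two families $X_m=u^mL_m$ and $X_m=z^{1-m}\,\partial/\partial z$, $m>0$,
both satisfy $[X_m,X_n]=(m-n)X_{m+n}$. The Baker-Campbell-Hausdorff formula
therefore gives
\[
\exp\Big(\sum_{m>0}a_mX_m\Big)\exp\Big(\sum_{m>0}l_mX_{2m}\Big)
=\exp\Big(\sum_{m>0}e_mX_m\Big)
\]
with the same numbers $e_m$ in both cases. The first case yields the formula of
the corollary. The second, applied to $z$, shows that the $e_m$ are determined by
\begin{equation}\label{em}
\exp\Big(\sum_{m>0}e_mz^{1-m}\pd{z}\Big)\cdot z=\theta(f(z)).
\end{equation}
This proves Corollary \ref{cor}.\hfill$\Box$

\section{Further remarks}

The identity \eqref{op} holds for every series in $u$ and the odd variables,
and its proof uses no property of $F_K$. The two comparisons on which \cite{LW}
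rests can be read off from it. Write it as $\sigma\circ e^We^{-P}=e^\Lambda$.
Its value on $t_n$ is the matching of the linear changes of variables. For
example, both sides send $t_1$ to
\[
q_3+2uq_2+\frac{13}{12}u^2q_1 .
\]
The constant term of its value on $t_it_j$ is the matching of the second order
operators in the odd variables. For example, both sides send $t_0^2$ to
$q_1^2-u^2/12$.

In \cite{LW}, the Laurent series describing the change of variables are cut
down to their positive powers of $z$, and the second order operators then have
to be found separately. The map $J$ keeps the negative powers. They become the
derivatives in $M_n$, and their commutators with the variables supply the
second order terms. This is why the second comparison needs no proof of its own
here.

\end{document}
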